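# A short proof of the integrality of the quantum SO(3) invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the quantum SO(3) invariant of a closed 3-manifold with any colored link is an algebraic integer at every root of unity of odd order. The R-matrix lies in an explicit algebra on which the sum over colors telescopes to a multiple of $\sqrt r$, where $r$ is the order of the root. The proof uses neither Habiro's cyclotomic expansion, nor Andrews' identity, nor the classification of linking forms. We also give a short proof of Lê's cyclotomic integrality theorem for rational homology spheres, including the theorem of Habiro on which it rests.

## 1. Results and previous work

Throughout, $\xi$ is a root of unity of odd order $r\ge3$, and $\mathcal O$ is the ring of all algebraic integers. The quantum SO(3) invariant $\tau$ is normalized as in [Le]; its definition is recalled in §2.

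**Theorem A.** *Let $M$ be a closed oriented 3-manifold and $L'\subset M$ a framed colored link, possibly empty. Then $\tau_{M,L'}(\xi)\in\mathbb Z[\xi]$.*

This contains both parts of Lê's main integrality theorem [Le, Theorem 1]. That theorem assumes that $r$ is coprime to the order of the torsion of $H_1(M)$. For nonempty links it also assumes that $M$ is a rational homology sphere and $L'$ is algebraically split.

Lê's second main result [Le, Theorem 3] concerns the following ring. For $d\ge1$ put $q=t^d$ and $(q;q)_n=\prod_{i=1}^n(1-q^i)$, and let $\Phi_s$ be the $s$-th cyclotomic polynomial. Set
$$\Lambda_d=\mathbb Z[\tfrac1d][t^{\pm1}]\big[\Phi_s(t)^{-1}:\gcd(s,d)>1\big],\qquad \hat\Lambda_d=\varprojlim_n\Lambda_d/((q;q)_n).$$
If $\gcd(r,d)=1$, the map $\mathrm{ev}_\xi:\hat\Lambda_d\to\mathbb C$ sends $t$ to the power of $\xi$ whose $d$-th power is $\xi$.

**Theorem B.** *Let $M$ be a rational homology sphere with $|H_1(M)|=d$. There is a unique $I_M\in\hat\Lambda_d$ such that, whenever $\gcd(r,d)=1$,*
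$$\tau_M(\xi)=\Big(\frac dr\Big)\,\xi^{(1-d)/4}\,\mathrm{ev}_\xi(I_M).$$

Here $(\frac dr)$ is the Jacobi symbol, and fractional exponents of $\xi$ are read modulo $r$. By uniqueness, $I_M$ is an invariant of $M$.

**Previous results.** For prime $r$, integrality is due to H. Murakami [Mu] and to Masbaum and Roberts [MR], whose short proof depends on primality. Habiro [H1] treated integral homology spheres at all roots of unity. After [Le], Beliakova and Lê [BL] removed the coprimality condition. Beliakova, Chen and Lê [BCL] proved Theorem A as stated, together with its SU(2) analogue. Beliakova, Bühler and Lê [BBuL] extended Theorem B to all odd orders.

The proofs in [Le, BL, BCL, BBuL] all rest on three ingredients:

1. Habiro's divisibility theorem [H1, Theorem 8.2], or a generalization of it;
2. a divisibility theorem derived from Andrews' Bailey-chain identity;
3. a reduction to diagonal linking matrices through the classification of linking forms.

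Chen and Kerler [CK] proved the integrality of the Hennings invariant using an integral form of the small quantum group. That invariant equals $|H_1(M)|\,\tau_M$ for rational homology spheres and vanishes otherwise [CKS], so this does not give Theorem A.

**What is new.** The statements are known; the contribution is the proofs.

- Theorem A is proved in §3 by three short lemmas, for an arbitrary surgery presentation. None of the ingredients 1–3 is used. The only inputs are the R-matrix definition of the colored Jones polynomial, the $q$-binomial theorem and the quadratic Gauss sum.
- Theorem B is proved in §4, independently of §3. We keep Lê's outline, but we prove ingredient 1 directly and replace ingredient 2 by a count of zeros. A short induction replaces the classification in ingredient 3.

The use of $e=(v-v^{-1})E$ together with divided powers of $F$ comes from [H1]. The idea of weighting a basis by square roots of quantum factorials comes from Habiro and Lê [HL].

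## 2. Definitions

Put $v=q^{1/2}$ and
$$\{x\}=v^x-v^{-x},\qquad C_x=v^x+v^{-x},\qquad [x]=\{x\}/\{1\},$$
$$\{x\}_k=\{x\}\{x-1\}\cdots\{x-k+1\},\qquad \{k\}!=\{k\}_k,\qquad \binom xk_v=\frac{\{x\}_k}{\{k\}!}.$$
For $x\in\mathbb Z$ we have $\binom xk_v\in\mathbb Z[v^{\pm1}]$. From $\{x\}\{y\}=C_{x+y}-C_{x-y}$ we get
$$\{x+1\}\{y+1\}-\{x-k\}\{y-k\}=\{k+1\}\{x+y+1-k\}.$$
Hence $G_k(x,y):=\{k\}!\binom xk_v\binom yk_v$ satisfies
$$G_{k+1}(x+1,y+1)-G_{k+1}(x,y)=\{x+y+1-k\}\,G_k(x,y).\tag{1}$$

**The colored Jones polynomial** (see [KM, O2]). The $n$-dimensional module $V_n$ of quantum $\mathfrak{sl}_2$ has basis $w_0,\dots,w_{n-1}$. We set $w_i=0$ for other $i$. The operators $X=H/2$, $e=\{1\}E$ and the divided powers $F_a=F^{(a)}$ act by
$$Xw_i=\big(\tfrac{n-1}2-i\big)w_i,\qquad ew_i=\{n-i\}w_{i-1},\qquad F_aw_i=\binom{i+a}a_vw_{i+a}.$$
Put $K=q^X$. The matrix entries of $e^a$ are divisible by $\{a\}!$, and $e^a=0$ on $V_n$ if $a\ge n$. For any function $f$ we have the standard relations
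$$\begin{gathered}e\,f(X)=f(X-1)\,e,\qquad F_a\,f(X)=f(X+a)\,F_a,\\ F_aF_b=\binom{a+b}a_vF_{a+b},\qquad eF_a=F_ae+\{2X+a-1\}F_{a-1}.\end{gathered}\tag{2}$$
The R-matrix and its inverse are
$$R=q^{X\otimes X}\sum_{a\ge0}v^{a(a-1)/2}e^a\otimes F_a,\qquad R^{-1}=\Big(\sum_{a\ge0}(-1)^av^{-a(a-1)/2}e^a\otimes F_a\Big)q^{-X\otimes X}.\tag{3}$$

Present a framed link $L$ as the blackboard-framed closure of a braid on $N$ strands; stabilizations realize any framing. Color the $i$-th component by $V_{n_i}$. Let a positive crossing act by $\mathrm{flip}\circ R$ and a negative one by $R^{-1}\circ\mathrm{flip}$. Then
$$J_L(n_1,\dots,n_m)=\operatorname{tr}\big(K^{\otimes N}\circ\text{braid}\big)\in\mathbb Z[q^{\pm1/4}].\tag{4}$$
The unknot has value $[n]$. Increasing the $i$-th framing by one multiplies $J_L$ by $q^{(n_i^2-1)/4}$.

**The SO(3) invariant.** To *evaluate at $\xi$* is to send $q^{1/4}$ to the power of $\xi$ whose fourth power is $\xi$. Let $(M,L')$ be obtained from $(S^3,L')$ by surgery on an $m$-component link $L$. Let the linking matrix of $L$ have $\sigma_+$ positive, $\sigma_-$ negative and $\sigma_0$ zero eigenvalues. Keeping the colors of $L'$ fixed and evaluating at $\xi$, put
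$$Z(L,L')=\sum_{\substack{0<n_i<2r\\ n_i\text{ odd}}}J_{L\cup L'}(n_1,\dots,n_m)\prod_{i=1}^m[n_i],\qquad \tau_{M,L'}(\xi)=\frac{Z(L,L')}{Z_+^{\sigma_+}Z_-^{\sigma_-}}\in\mathbb Q(\xi).$$
Here $Z_\pm$ is the sum $Z$ for the unknot with framing $\pm1$.

The odd $n$ in $(0,2r)$ represent each residue modulo $r$ once. The Gauss sum $\mathfrak g=\sum_{n\bmod r}\xi^{n^2}$ satisfies $\mathfrak g^2=\pm r$. For $b$ coprime to $r$, completing the square gives
$$\sum_{n\bmod r}\xi^{b(n^2-1)/4}\,\xi^{jn}=\gamma_b\,\xi^{-j^2/b},\qquad \gamma_b=\Big(\frac br\Big)\xi^{-b/4}\mathfrak g.\tag{5}$$
Since $\{n\}^2=q^n+q^{-n}-2$, it follows that
$$Z_\pm=\mp2v^{\mp1}\gamma_{\pm1}/\{1\}=(\text{a root of unity})\cdot 2\sqrt r/\{1\}.\tag{6}$$

## 3. Proof of Theorem A

In this section everything is evaluated at $\xi$. So $v$ is a primitive $r$-th root of unity, $\{r\}=0$, and
$$\{r-1\}!=\prod_{i=1}^{r-1}(1-q^i)=r.$$
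Choose square roots of the numbers $\{k\}!$, and for $x\in\mathbb Z$ define
$$\beta_k(x)=\sqrt{\{k\}!}\,\binom xk_v\in\mathcal O.$$
For $k<r$ this equals $\{x\}_k/\sqrt{\{k\}!}$, and for $k\ge r$ it is zero. So $\beta_k$ is a function on $\mathbb Z/r$. Let $\mathcal A$ be the $\mathcal O$-span of the functions $v^{cx}\beta_k(x)$, for $c\in\mathbb Z$ and $k\ge0$.

**Lemma 1.**

(a) *$\mathcal A$ is a ring, and it is stable under translations of $x$.*

(b) *The functions $q^{xy}$ and $q^{-xy}$ are finite sums of products $f(x)g(y)$ with $f,g\in\mathcal A$.*

(c) *If $f\in\mathcal A$, then $\sum_{x\in\mathbb Z/r}f(x)\in\sqrt r\,\mathcal O$.*

*Proof.* (a) Pascal's rule and the identity $\binom xk_v\binom{x-k}l_v=\binom{k+l}k_v\binom x{k+l}_v$ give, for suitable choices of the square roots,
$$\beta_k(x+1)=v^k\beta_k(x)+\sqrt{\{k\}}\;v^{k-1-x}\beta_{k-1}(x),\qquad \beta_k(x)\,\beta_l(x-k)=\sqrt{\tbinom{k+l}k_v}\;\beta_{k+l}(x).$$
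The first formula gives stability under $x\mapsto x+1$, hence under all translations of $\mathbb Z/r$. So for each fixed $k$, the functions $v^{cx}\beta_l(x-k)$ also span $\mathcal A$. The second formula then gives $\beta_k\mathcal A\subset\mathcal A$.

(b) For $y\ge0$, the $q$-binomial theorem in Newton's form reads
$$z^y=\sum_k v^{k(y-k)}\binom yk_v\prod_{i=0}^{k-1}(z-q^i).$$
At $z=q^x$ it becomes
$$q^{xy}=\sum_{k<r}v^{k(x+y)-k(k+1)/2}\,\beta_k(x)\beta_k(y).$$
For the inverse, use $q^{-xy}=(q^{xy})^{r-1}$ and part (a).

(c) For $k<r$, the number $\{k\}!$ divides $\{r-1\}!=r$. Hence $\sqrt r\,f(x)$ is a Laurent polynomial in $v^x$ with coefficients in $\mathcal O$. Each power of $v^x$ has sum $0$ or $r$. ∎

We read the half-integer eigenvalues of $X$ modulo $r$, so that $f(X)$ is defined for $f\in\mathcal A$. Let $\mathcal U$ be the $\mathcal O$-span of the operators
$$f(X)\,F_a\,e^b\qquad(f\in\mathcal A,\ \ a,b\ge0)$$
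on $\bigoplus_nV_n$. Their matrix entries lie in $\mathcal O$.

**Lemma 2.** *For every framed link $L$ there are finitely many $u_{ij}\in\mathcal U$, independent of the colors, such that*
$$J_L(n_1,\dots,n_m)=\sum_j\prod_{i=1}^m\operatorname{tr}_{V_{n_i}}(u_{ij}).$$

*Proof.* By (2) and Lemma 1(a), $\mathcal U$ is stable under left multiplication by $f(X)$, $F_a$ and $e$. So it is an algebra, and it contains $K=v^{2X}$. Since $e^r=0$, the sums in (3) are finite. By Lemma 1(b), $R$ and $R^{-1}$ are therefore finite sums of tensors $u\otimes u'$ with $u,u'\in\mathcal U$.

Substitute these sums into (4). Each resulting term is a product over the components of $L$. The factor of a component is the trace of the product of the elements of $\mathcal U$ met along it. ∎

**Lemma 3.** *For every $u\in\mathcal U$,*
$$\lambda(u):=\sum_{j=0}^{r-1}\{2j+1\}\operatorname{tr}_{V_{2j+1}}(u)\ \in\ 2\sqrt r\,\mathcal O.$$

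*Proof.* The operator $f(X)F_ae^b$ has zero diagonal unless $a=b$, so we may take $u=f(X)F_ae^a$. On $V_{2j+1}$ the eigenvalues of $X$ are the integers $x$ with $|x|\le j$. The operator $F_ae^a$ multiplies the corresponding vector $w_{j-x}$ by $G_a(j+x+a,\,j-x)$. Thus
$$\lambda(u)=\sum_{|x|<r}f(x)\sum_{j=|x|}^{r-1}\{2j+1\}\,G_a(j+x+a,\,j-x).$$
By (1), the inner sum telescopes to
$$G_{a+1}(r+x+a,\,r-x)-G_{a+1}(|x|+x+a,\,|x|-x).$$
The second term is zero, since it has the factor $\binom0{a+1}_v$ if $x\ge0$ and the factor $\binom a{a+1}_v$ if $x\le0$. The first term equals
$$\beta_{a+1}(x+a)\,\beta_{a+1}(-x)=(-1)^{a+1}\beta_{a+1}(x+a)^2.$$
This vanishes at $x=0$, and every nonzero residue modulo $r$ occurs twice in the range $|x|<r$. Hence
$$\lambda(u)=2(-1)^{a+1}\sum_{x\in\mathbb Z/r}f(x)\,\beta_{a+1}(x+a)^2.$$
The summand lies in $\mathcal A$ by Lemma 1(a), so Lemma 1(c) applies. ∎

*Proof of Theorem A.* Put $\kappa=2\sqrt r/\{1\}$. It lies in $\mathcal O$, because $\{1\}^2=-\{1\}\{r-1\}$ divides $\{r-1\}!=r$.

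Apply Lemma 2 to $L\cup L'$ and sum over the colors of $L$. In each term, a component of $L$ contributes a factor $\lambda(u_{ij})/\{1\}$, which lies in $\kappa\,\mathcal O$ by Lemma 3. A component of $L'$ contributes a trace, which lies in $\mathcal O$. So $Z(L,L')\in\kappa^m\mathcal O$, and (6) gives
$$\tau_{M,L'}(\xi)\in\kappa^{\sigma_0}\mathcal O\cap\mathbb Q(\xi)\subset\mathbb Z[\xi].\qquad∎$$

## 4. Proof of Theorem B

Now $q$ is generic unless stated otherwise. We use three standard facts, all of which are also used in [Le].

**(F1) Stable equivalence** (Kneser–Puppe; see [W, D]). Two nonsingular symmetric integer matrices that present isomorphic linking forms become congruent over $\mathbb Z$ after adding diagonal blocks $(\pm1)$.

**(F2) Lens spaces** ([LL]; see also [BL, §3]). Let $\mathsf s(a,p)=\sum_{i=1}^{p-1}\frac ip\big(\frac{ai}p-\lfloor\frac{ai}p\rfloor-\frac12\big)$ be the Dedekind sum. If $\gcd(p,r)=1$, then
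$$\tau_{L(p,a)}(\xi)=\Big(\frac pr\Big)\xi^{(1-p)/4}\,\mathrm{ev}_\xi(I_{p,a}),\qquad I_{p,a}=q^{3\mathsf s(1,p)-3\mathsf s(a,p)}\,\frac{1-q^{-1/p}}{1-q^{-1}}.$$

**(F3) Uniqueness** (a case of [H2, Theorem 6.1]). Consider the completion of $\mathbb Z[1/d][t]$ with respect to all products of the $\Phi_s(t)$ with $\gcd(s,d)=1$. An element of it that vanishes at infinitely many roots of unity of prime order is zero.

### 4.1 Habiro's divisibility theorem

Extend $J_L$ and traces linearly to the representation ring $\mathbb Z[v^{\pm1}][V_2]$. With $V_0=0$ and $V_{-n}=-V_n$, we have $V_2V_n=V_{n+1}+V_{n-1}$ for all $n\in\mathbb Z$. Put $P_k(z)=\prod_{i=0}^{k-1}(z-C_{2i+1})$ and $P_k=P_k(V_2)$. Then
$$P_k(C_{2j+1})=\{j+k\}_{2k},\qquad V_n=\sum_{k=0}^{n-1}\binom{n+k}{2k+1}_vP_k\quad(n\ge0).\tag{7}$$
The first identity follows from $C_{2j+1}-C_{2i+1}=\{j+i+1\}\{j-i\}$. The second follows by induction on $n$ from $V_2P_k=P_{k+1}+C_{2k+1}P_k$.

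**Proposition 4** (Habiro). *Let $L$ have zero linking matrix, let $\mathbf k=(k_1,\dots,k_m)$, and let $k=\max k_i$. Then*
$$c(\mathbf k):=\frac{J_L(P_{k_1},\dots,P_{k_m})}{\prod_i\{k_i\}!}\ \in\ \frac{\{2k+1\}!}{\{k\}!\,\{1\}}\,\mathbb Z[v^{\pm1}].$$

The conclusions of Steps 1 and 2 below appear in [H1]; for Step 1 see also [S]. Step 3 replaces Habiro's description of the center of a completed integral quantum group.

*Proof.* Assume $k=k_1$. Call an operator *odd* if it is a $\mathbb Z[v^{\pm1}]$-combination of the $K^cF_ae^a$ with $a+c$ odd.

**Step 1: each component carries an odd operator.** Present $L$ as a closed braid. Put a base point on each component at the start of the braid, with the first one on the leftmost strand. A *state* chooses a term $a$ of (3) at each crossing. A state contributes only if, on each component, the total $e$-degree equals the total $F$-degree.

Fix such a state. If $X=x_i$ at the $i$-th base point, then $X=x_i+\delta$ on each edge of that component, where $\delta\in\mathbb Z$ depends only on the edge and the state. At a crossing, $q^{\pm X\otimes X}$ contributes
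$$q^{\pm(x_i+\delta)(x_j+\delta')}=q^{\pm x_ix_j}\,q^{\pm\delta'x_i}\,q^{\pm\delta x_j}\,q^{\pm\delta\delta'}.$$
The factors $q^{\pm x_ix_j}$ cancel, because the linking matrix is zero. So, up to a sign and a power of $v$ independent of the colors, the state contributes $\prod_i\operatorname{tr}(u_i)$, where
$$u_i=K^{N_i+c_i}\cdot(\text{the word in } e \text{ and the } F_a \text{ read along component } i).$$
Here $N_i$ is the number of strands of component $i$, and $c_i$ is the sum of the exponents $\pm\delta'$ met along it. These strands realize an $N_i$-cycle with an even number of crossings, so $N_i$ is odd.

To find $c_i$ modulo 2, travel along the component, and let $\ell$ be the sum of the $\delta$'s on the braid strands to our left. A crossing conserves the sum of its two $\delta$'s, so $\ell$ changes only at our own crossings. There the other strand has values $\delta'_{\rm in}$ and $\delta'_{\rm out}=\delta'_{\rm in}\pm a$. By (3), the cases are:

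| crossing | we move | we carry | change in $\ell$ | term of $c_i$ |
|---|---|---|---|---|
| positive | right | $e^a$ | $\delta'_{\rm out}$ | $\delta'_{\rm out}$ |
| positive | left | $F_a$ | $-\delta'_{\rm in}$ | $\delta'_{\rm out}$ |
| negative | left | $e^a$ | $-\delta'_{\rm in}$ | $-\delta'_{\rm in}$ |
| negative | right | $F_a$ | $\delta'_{\rm out}$ | $-\delta'_{\rm in}$ |

The total change in $\ell$ is zero, so $c_i$ is congruent modulo 2 to the total $F$-degree of the component. The relations (2) preserve the $\mathbb Z/2$-grading in which $K$, $F_a$, $e$ have degrees $1$, $a$, $0$. Reordering by (2) therefore shows that $u_i$ is odd.

**Step 2: if $u$ is odd, then $\{l\}!$ divides $\operatorname{tr}_{P_l}(u)$.** Let $\chi_a(c)=v^{ac}\operatorname{tr}_{P_l}(K^cF_ae^a)$. This is a Laurent polynomial in $v^c$, and it is zero for $a>l$. Moving one factor $e$ around the trace and using (2) gives
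$$\{c\}\,\chi_a(c)=\chi_{a-1}(c+1)-\chi_{a-1}(c-1).$$
Also $\chi_0(c)=P_l(C_c)$. By (7), (1) and induction on $a$, we obtain the following identity of Laurent polynomials in $v^j$:
$$\chi_a(2j+a+1)=\{l\}!\;G_{l-a}(j+l,\,j)\qquad(0\le a\le l).$$
For $j\in\mathbb Z$ the right side is divisible by $\{l\}!$.

**Step 3: symmetry in the first color.** Put
$$D=\{2k+1\}!,\qquad J(W)=J_L(W,P_{k_2},\dots,P_{k_m})\Big/\prod_{i\ge2}\{k_i\}!.$$
We must show that $D$ divides $\{1\}J(P_k)$.

Leave the leftmost strand open. By Schur's lemma the resulting operator on $V_n$ is a scalar $\rho(n)$, and $J(V_n)=[n]\rho(n)$. By Steps 1 and 2, this operator is a sum over states of $\mathbb Z[v^{\pm1}]$-multiples of $K^{-1}u_1$.

A state with some $a>2k$ contributes $0$ modulo $D$. Indeed, on the first component $e^a$ is divisible by $D$, and on the other components it is zero. So modulo $D$ the operator is a finite combination, independent of $n$, of the $K^cF_ae^a$ with $a+c$ even. Its part with $a=0$ is a Laurent polynomial in $K^2$. Let $\phi(n)$ be the value of this part at $K=v^{n-1}$. It is a Laurent polynomial in $q^n$ over $\mathbb Z[v^{\pm1}]$.

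Applying the operator to $w_0\in V_n$ gives $\rho(n)\equiv\phi(n)\pmod D$ for $n\ge1$. Now let $T\ge1$ and apply it to $w_n\in V_{T+n}$. Since $ew_n=\{T\}w_{n-1}$ and $Kw_n=v^{T-n-1}w_n$, we get
$$\phi(n)\equiv\phi(T+n)\equiv\rho(T+n)\equiv\phi(T-n)\equiv\phi(-n)\pmod{D,\ \{T\}}.$$
The ring $\mathbb Z[v^{\pm1}]/(D)$ is a free abelian group of finite rank. Modulo any prime $p$ it is finite, so some $\{T\}$ vanishes there. Hence in this ring $\phi(n)-\phi(-n)$ is divisible by every prime, and so it is zero.

Consequently $g(n)=\{n\}\phi(n)$ satisfies $\{1\}J(V_n)\equiv g(n)\pmod D$ for all $n\in\mathbb Z$. Let $S$ be the shift $(Sg)(n)=g(n+1)$. Multiplication by $V_2$ corresponds to $S+S^{-1}$, and $P_k=P_k\cdot(V_1-v^{2k+1}V_0)$. Therefore
$$\{1\}J(P_k)\equiv\big((S-v^{2k+1})\,P_k(S+S^{-1})\,g\big)(0)\pmod D.$$
The function $g$ is a $\mathbb Z[v^{\pm1}]$-combination of the functions $v^{(2j+1)n}$, $j\in\mathbb Z$. By (7), the displayed operator multiplies $v^{(2j+1)n}$ by $v^{j+k+1}\{j+k\}_{2k+1}$, which is divisible by $D$. ∎

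### 4.2 Counting zeros in place of Andrews' identity

Let $b$ be a positive or negative divisor of $d$. Following [BBlL], let $\mathcal L_b$ be the $\mathbb Z[t^{\pm1}]$-linear map with $\mathcal L_b(z^j)=q^{-j^2/b}=t^{-j^2d/b}$. Put
$$y_k(z)=z^{-k}\prod_{i=-k}^k(z-q^i),\qquad\text{so that}\qquad y_k(q^n)=v^n\{n+k\}_{2k+1}.$$

**Lemma 5.** *The quotient $Y_{k,b}=\mathcal L_b(y_k)\big/\prod_{i=k+1}^{2k+1}(q^i-1)$ lies in $\Lambda_d$.*

*Proof.* The numerator lies in $\mathbb Z[t^{\pm1}]$, and the denominator is a product of cyclotomic polynomials in $t$. So it suffices to show that there is no pole at a root of unity $t=\zeta$ of order $s$ coprime to $d$. Put $\mu=\lfloor(2k+1)/s\rfloor$. The denominator vanishes at $\zeta$ to order $\mu-\lfloor k/s\rfloor=\lceil\mu/2\rceil$.

Write $t=\zeta\exp(h)$. Any $s$ consecutive factors $z-q^i$ multiply to $z^s-1$ modulo $h$. Hence $y_k$ is a $\mathbb C[[h]]$-combination of terms $h^{\mu-j}z^a(z^s-1)^j$ with $0\le j\le\mu$. Now
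$$\mathcal L_b\big(z^a(z^s-1)^j\big)=\zeta^{-a^2d/b}\sum_{l=0}^j(-1)^{j-l}\binom jl\exp\big(-h(a+sl)^2d/b\big).$$
This is a $j$-th finite difference in $l$. The coefficient of $h^i$ in the exponential is a polynomial of degree $2i$ in $l$, so it is annihilated when $2i<j$. Thus each term of $\mathcal L_b(y_k)$ vanishes to order at least $\mu-j+\lceil j/2\rceil\ge\lceil\mu/2\rceil$. ∎

### 4.3 Diagonalization

The idea of adding lens spaces is due to Ohtsuki [O1].

**Lemma 6.** *Let $|H_1(M)|=d$. There are lens spaces $L(p_j,a_j)$ with $p_j\mid d$ whose connected sum with $M$ is surgery on a link with linking matrix $\operatorname{diag}(b_1,\dots,b_m)$, where $b_i\mid d$. If $4\nmid d$, all the $p_j$ can be taken odd.*

*Proof.* For $\gcd(a,b)=1$, let $\langle a/b\rangle$ be the form on $\mathbb Z/b$ whose generator has self-linking $a/b$. It is the linking form of a lens space. Kirby moves and changes of orientation realize the operations in (F1). So it suffices to add such cyclic forms to the linking form $\nu$ of $M$ and obtain a sum of forms $\langle\pm1/b\rangle$.

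We treat each primary part $G$ of $H_1(M)$ separately. If $|G|=2$ we add nothing, which gives the last assertion. Let $b$ be the exponent of $G$. An element whose self-linking has order $b$ generates an orthogonal summand $\langle a/b\rangle$.

If there is no such element, choose $x,y$ with $\nu(x,y)=1/b$ and add $\langle1/b\rangle$, with generator $w$. Then $w+x$ and $w-y$ are orthogonal and have self-linkings of order $b$, so both split off. In either case the remaining group is smaller than $G$. By induction we reach a sum of cyclic forms.

Finally,
$$\langle a/b\rangle\oplus\langle-a/b\rangle\cong\langle1/b\rangle\oplus\langle-1/b\rangle.$$
To see this, choose the representative $a=2c+1$ odd and use the basis $(c+1,c)$, $(c,c+1)$ on the right. ∎

### 4.4 Conclusion

*Existence.* Let $M'$ be the connected sum in Lemma 6, let $L$ be its surgery link, and let $\varepsilon_i$ be the sign of $b_i$. Then $\prod|b_i|=d\prod p_j$. Let $L^0$ be $L$ with zero framings, and let $c(\mathbf k)$ be as in Proposition 4 for $L^0$. Define
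$$\Theta=\sum_{\mathbf k}c(\mathbf k)\prod_{i=1}^m\Big(-\varepsilon_iv^{\varepsilon_i}\frac{\{k_i\}!}{\{2k_i+1\}!}\,\mathcal L_{b_i}(y_{k_i})\Big)=\sum_{\mathbf k}\tilde c(\mathbf k)\prod_{i=1}^mY_{k_i,b_i}.$$
Here $\tilde c(\mathbf k)$ equals $c(\mathbf k)$ up to a sign and a power of $v$.

We check that $\tilde c(\mathbf k)\in\mathbb Z[q^{\pm1}]$. The value $J_{L^0}(V_2^{j_1},\dots,V_2^{j_m})$ is the unreduced Jones polynomial of a cable with writhe zero and $\sum j_i$ components. It therefore lies in $v^{\sum j_i}\mathbb Z[q^{\pm1}]$. Hence $v\mapsto-v$ multiplies $J_{L^0}(P_{k_1},\dots,P_{k_m})$ by $(-1)^{\sum k_i}$. It multiplies $v^{\varepsilon_i}/\{2k_i+1\}!$ by $(-1)^{k_i}$, so it fixes $\tilde c(\mathbf k)$.

By Proposition 4, $\tilde c(\mathbf k)$ is divisible by $(q;q)_{\max k_i}$. Together with Lemma 5, this gives $\Theta\in\hat\Lambda_d$.

Now let $\gcd(r,d)=1$. By (7),
$$J_L(n_1,\dots,n_m)\prod_i[n_i]=\sum_{\mathbf k}c(\mathbf k)\prod_iq^{b_i(n_i^2-1)/4}\,\{k_i\}!\binom{n_i+k_i}{2k_i+1}_v[n_i].$$
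If $2k+1\ge r$, one of $k+1,\dots,2k+1$ is a multiple of $r$. So by Proposition 4, only the $\mathbf k$ with all $2k_i+1<r$ survive at $\xi$, both here and in $\Theta$. For these we may evaluate the identity
$$\{k\}!\binom{n+k}{2k+1}_v[n]=\frac{\{k\}!}{\{2k+1\}!\,\{1\}}\big(y_k(q^n)+y_k(q^{-n})\big).$$
Summing over the $n_i$ by (5) and dividing by (6), we get
$$\tau_{M'}(\xi)=\mathrm{ev}_\xi(\Theta)\prod_i\frac{\gamma_{b_i}}{\gamma_{\varepsilon_i}}=\mathrm{ev}_\xi(\Theta)\prod_i\Big(\frac{|b_i|}r\Big)\xi^{(\varepsilon_i-b_i)/4}.\tag{8}$$

Next, for $p\mid d$ the element $I_{p,a}$ of (F2) is a unit of $\Lambda_d$. Its first factor is an integer power of $t$, because
$$3p\big(\mathsf s(a,p)-\mathsf s(1,p)\big)\equiv\tfrac12(a-1)(p-1)(2p-1)\equiv0\pmod{\mathbb Z}.$$
The inverse of its second factor is a power of $t$ times a product of $\Phi_s(t)$ with $s\mid d$ and $s>1$.

Put
$$\theta=(d-1)+\sum_j(p_j-1)-\sum_i\varepsilon_i(|b_i|-1).$$
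We claim that $4\mid d\theta$, so that $q^{\theta/4}$ is an integer power of $t$.

- If $4\mid d$, this is clear.
- If $d\equiv2\pmod4$, all the $p_j$ are odd and exactly one $b_i$ is even. So $\theta$ is even.
- If $d$ is odd, use that $n\mapsto n-1$ takes products of odd numbers to sums in $2\mathbb Z/4\mathbb Z$. Since $\prod|b_i|=d\prod p_j$, we get $4\mid\theta$.

Therefore
$$I_M=q^{\theta/4}\,\Theta\,\prod_jI_{p_j,a_j}^{-1}$$
lies in $\hat\Lambda_d$. It has the required values by (8), (F2) and the multiplicativity of $\tau$ under connected sum.

*Uniqueness.* Let $\gcd(s,d)=1$ and $\gcd(s',d)>1$. The resultant of $\Phi_s$ and $\Phi_{s'}$ is $\pm1$ unless $s'/s$ is a power of a prime $p$. In that case it is a power of $p$ up to sign, and $p\mid d$. So in $\mathbb Z[1/d][t]$, both $t$ and $\Phi_{s'}$ are already invertible modulo any product of such $\Phi_s$. Thus $\hat\Lambda_d$ is the completion in (F3), and $I_M$ is determined by its values. ∎
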